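\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=28truemm]{geometry}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sch}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The $\SL_1(D)$-distinction problem and the Hilbert symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $D$ the quaternion division algebra over $F$. We give a short proof, uniform in $p$, of Lu's theorem on the multiplicities of the pair $\SL_2(E)/\SL_1(D)$. Theta correspondence is replaced by one computation with $2\times2$ matrices, which shows where a $\GL_2(F)$-equivariant linear form can pair nontrivially with a $D^\times$-eigenvector.
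\end{abstract}

\maketitle

\subsection*{Keywords} distinguished representations, quaternion algebras, Kirillov model, Hilbert symbol
\subsection*{MSC(2020)} 11F70$\cdot$22E50
\tableofcontents

\section{Introduction}

A smooth representation $\pi$ of a $p$-adic group $G$ is distinguished by a closed subgroup $H$ if it carries a nonzero $H$-invariant linear form. One would like to know when such forms exist and how many there are. For Galois pairs, Prasad \cite{Pra15} predicts the answer in terms of Langlands parameters. For special linear groups, much of the problem is to separate the members of one $L$-packet; see \cite{AP03,AM23}. This paper concerns the Galois pair in which $H$ is the compact inner form of $\SL_2$.

Let $F$ be a finite extension of $\mathbb{Q}_p$, where $p$ is any prime, and let $E=F(\sqrt d)$ be a quadratic extension, with conjugation $\sigma:x\mapsto\bar x$ and norm $N$. Write $(\cdot,\cdot)$ for the Hilbert symbol of $F$ and $\omega=(d,\cdot)$ for the quadratic character attached to $E/F$. Let $D$ be the quaternion division algebra over $F$. For $\GL_2(E)$, Hakim and Prasad showed that its two forms $\GL_2(F)$ and $D^\times$ distinguish the same discrete series.

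\begin{thm}[{\cite{Hak91}, \cite[Theorem C]{Pra92}}]\label{HP}
For irreducible square-integrable representations of $\GL_2(E)$, distinction by $D^\times$ is equivalent to distinction by $\GL_2(F)$.
\end{thm}

\begin{rem}
Beuzart-Plessis \cite[Theorem 1]{BP18} proved an equality of multiplicities between inner forms for stable square-integrable representations of any reductive group. It controls the sum over an $L$-packet, but not the individual terms.
\end{rem}

Choose $\epsilon\in F^\times$ with $\omega(\epsilon)=-1$ and realize $D$ as
\begin{equation}\label{embedding}
D=\Big\{\begin{pmatrix}\bar x&\epsilon\bar y\\ y&x\end{pmatrix}:x,y\in E\Big\}
=\{h\in M_2(E):hJ=J\bar h\},\qquad J=\begin{pmatrix}0&\epsilon\\1&0\end{pmatrix}.
\end{equation}
The determinant is the reduced norm. It maps $D^\times$ onto $F^\times$, with compact kernel $\SL_1(D)$. For a smooth representation $\tau$ of $\SL_2(E)$, put
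\[m(\tau)=\dim\Hom_{\SL_1(D)}(\tau,\mathbb{C}).\]
If $\tau$ is irreducible, $\Pi_{\phi_\tau}$ denotes its $L$-packet. We write $I(\xi)$ for the normalized principal series of $\SL_2(E)$ attached to a character $\xi$ of $E^\times$; characters need not be unitary. Our aim is a new proof of the following theorem of Lu.

\begin{thm}[{\cite[Theorem 1.3]{Lu19}}]\label{main}
Let $\tau$ be an irreducible representation of $\SL_2(E)$ with $m(\tau)\neq0$.
\begin{enumerate}[(i).]
\item For square-integrable $\tau$, one has $m(\tau)=2$ when $|\Pi_{\phi_\tau}|=2$, and $m(\tau)=1$ otherwise.
\item For an irreducible principal series $\tau=I(\xi)$, one has $m(\tau)=2$.
\item For $\tau\subset I(\omega_{K/E})$, with $K/E$ a quadratic field extension, one has $m(\tau)=1$.
\end{enumerate}
\end{thm}

The same argument gives the total multiplicity $S(\tau)=\sum_{\tau'\in\Pi_{\phi_\tau}}m(\tau')$ of the packet.

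\begin{thm}[{\cite[Theorem 1.4]{Lu19}}]\label{sum}
Let $\tau$ be as in Theorem \ref{main}.
\begin{enumerate}[(i).]
\item Let $\tau$ be square-integrable. If $|\Pi_{\phi_\tau}|\leq2$, then $\tau$ is the only distinguished member of its packet and $S(\tau)=|\Pi_{\phi_\tau}|$. If $|\Pi_{\phi_\tau}|=4$, then exactly $S(\tau)$ members are distinguished, and $S(\tau)$ is $2$ or $4$; the value $4$ requires $p=2$.
\item In cases (ii) and (iii) of Theorem \ref{main}, one has $S(\tau)=2$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is Lu's. It uses see-saw identities for quaternionic dual pairs, Howe duality, a comparison of metaplectic splittings, the structure of degenerate principal series and a global theta lift, with additional cases when $p=2$.

We restrict from $\GL_2(E)$ instead, as Anandavardhanan and Prasad \cite{AP03} did for $\SL_2(F)$. The $\SL_1(D)$-fixed vectors in a representation $\pi$ of $\GL_2(E)$ have a basis of $D^\times$-eigenvectors $v$, and the difficulty is to locate each $v$ among the constituents of $\pi|_{\SL_2(E)}$. For $\SL_2(F)$ the analogous question is settled by unipotent elements, which $\SL_1(D)$ lacks. Our device is to pair $v$ with a linear form $\ell$ that transforms under $\GL_2(F)$ by a \emph{different} character. A Hilbert symbol then constrains $\det g$ whenever $\ell(\pi(g)v)\neq0$ (Lemma \ref{key}), and this locates $v$. The result is a formula \eqref{formula} for every member of a supercuspidal packet.

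\begin{rem}
The material of \S2 is known. The counting of twists and the use of a Whittaker model for an additive character trivial on $F$ are from \cite{AP03}; see also \cite[\S\S4--5]{Ana04}, and \cite{CP25} for an adaptation to a different quaternionic pair. Cases (B) and (C) of \S3 are Lu's Mackey computation, carried out on $\GL_2(E)$. Lemma \ref{key} and its use in cases (A) and (D) are, as far as we know, new. The only results on distinction that we quote are the classical facts about $\GL_2(E)$ in Theorem \ref{GL2}. Lu's proof also relies on them, in its treatment of non-dihedral supercuspidals.
\end{rem}

Section 2 collects what we need about $\GL_2(E)$. Section 3 proves the matrix lemma and Theorem \ref{main}, deduces Theorem \ref{sum}, and ends with a table of the multiplicities.

\section{The Restriction from \texorpdfstring{$\GL_2(E)$}{GL(2,E)}}

Characters of $F^\times$ and $E^\times$ are viewed as characters of $D^\times$, $\GL_2(F)$ and $\GL_2(E)$ through the determinant.

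\subsection{$L$-packets}\label{packets}
The following facts are standard; see \cite[\S2]{LL79} and \cite{GK82}. Every irreducible representation $\tau$ of $\SL_2(E)$ occurs in an irreducible representation $\pi$ of $\GL_2(E)$, which is supercuspidal if $\tau$ is. Put
\[Z=\{\mu:E^\times\to\mathbb{C}^\times\mid\pi\otimes\mu\cong\pi\},\qquad\Delta=\bigcap_{\mu\in Z}\ker\mu\supset E^{\times2}.\]
Then $\pi|_{\SL_2(E)}$ is the direct sum of the members of $\Pi_{\phi_\tau}$, each occurring once. The group $\GL_2(E)$ permutes them transitively, with stabilizer $\det^{-1}(\Delta)$, and
\[|\Pi_{\phi_\tau}|=|Z|=[E^\times:\Delta]\in\{1,2,4\}.\]

Let $B$ be the upper triangular subgroup of $\GL_2(E)$, and let $\pi(\xi)$ be the normalized induction of $\xi\otimes\mathbf{1}$ from $B$. Its restriction to $\SL_2(E)$ is $I(\xi)$. The representation $\pi(\omega_{K/E})$ is irreducible, with $Z=\{\mathbf{1},\omega_{K/E}\}$. The constituents of $I(|\cdot|_E)$ are the trivial representation and the Steinberg representation $St_E$. The latter is alone in its packet, and is the only irreducible square-integrable representation of $\SL_2(E)$ that is not supercuspidal.

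\subsection{Fixed vectors}
Averaging over the compact group $\SL_1(D)$ shows that $m(\tau)=\dim\tau^{\SL_1(D)}$ and that $m$ is additive in exact sequences. Let $\pi$ be a smooth representation of $\GL_2(E)$ with a central character $\omega_\pi$. For a character $\chi$ of $F^\times$, put
\[\pi^\chi=\{v\in\pi:\pi(h)v=\chi(\det h)v\text{ for all }h\in D^\times\},\qquad X(\pi)=\{\chi:\pi^\chi\neq0\}.\]
Since $D^\times/\SL_1(D)\cong F^\times$ is abelian and its finite index subgroup $F^{\times2}$ acts on the fixed vectors by scalars,
\begin{equation}\label{eigen}
\pi^{\SL_1(D)}=\bigoplus_{\chi\in X(\pi)}\pi^\chi,
\end{equation}
and $\Hom_{D^\times}(\pi,\chi)$ is the dual of $\pi^\chi$.

\subsection{Distinction for $\GL_2(E)$}
In the rest of this section, $\pi$ is irreducible and supercuspidal.

\begin{thm}\label{GL2}
Let $\chi$ be a character of $F^\times$.
\begin{enumerate}[(i).]
\item $\dim\pi^\chi\leq1$.
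\item $\pi^\chi\neq0$ if and only if $\Hom_{\GL_2(F)}(\pi,\chi)\neq0$.
\item Exactly one of $\Hom_{\GL_2(F)}(\pi,\chi)$ and $\Hom_{\GL_2(F)}(\pi,\chi\omega)$ is nonzero if
\begin{equation}\label{selfdual}
\omega_\pi|_{F^\times}=\chi^2\quad\text{and}\quad\pi^\sigma\cong\pi^\vee\otimes(\chi\circ N).
\end{equation}
Otherwise both vanish.
\end{enumerate}
\end{thm}

Twisting by an extension of $\chi^{-1}$ to $E^\times$ reduces these statements to the case $\chi=\mathbf{1}$. Part (i) is multiplicity one for $D^\times$ \cite{Hak91,Pra92}, and (ii) is Theorem \ref{HP}. Part (iii) goes back to \cite{Fli91,Hak91}. For all $\GL_n$, the necessity of \eqref{selfdual} is \cite[Proposition 12]{Fli91}, ``at least one'' is the main theorem of \cite{Kab04}, and ``at most one'' is \cite[Corollary 1.6]{AKT04}.

Put $\Gamma=F^\times\Delta$.

\begin{lem}[cf.\ \cite{AP03}]\label{count}
Let $\chi\in X(\pi)$. Then $\chi'\mapsto(\chi'/\chi)\circ N$ is a bijection from $X(\pi)$ onto the character group of $E^\times/\Gamma$.
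\end{lem}

\begin{proof}
The characters of $E^\times/\Gamma$ are the $\mu\in Z$ that are trivial on $F^\times$. Such a $\mu$ is quadratic, so it kills $x/\bar x=x^2/N(x)$ for all $x\in E^\times$. By Hilbert 90, $\mu=\eta\circ N$ for exactly two characters $\eta$ and $\eta\omega$ of $F^\times$.

On the other hand, $\chi$ satisfies \eqref{selfdual}. So for any character $\eta$, the product $\chi\eta$ satisfies \eqref{selfdual} if and only if $\eta^2=\mathbf{1}$ and $\eta\circ N\in Z$, that is, if and only if $\eta\circ N$ is a character of $E^\times/\Gamma$. By Theorem \ref{GL2}, exactly one of $\chi\eta$ and $\chi\eta\omega$ lies in $X(\pi)$ in that case, and neither does otherwise.
\end{proof}

\subsection{The Kirillov model}
Fix a nontrivial character $\psi$ of $E$ that is trivial on $F$. For an open set $U\subset E^\times$, write $\Sch(U)=C_c^\infty(U)$. By \cite[\S2]{JL70}, $\pi$ has a unique realization on $\Sch(E^\times)$ in which
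\begin{equation}\label{kirillov}
\Big(\pi\begin{pmatrix}a&b\\0&1\end{pmatrix}\varphi\Big)(y)=\psi(by)\varphi(ay).
\end{equation}

\begin{lem}\label{support}
In this realization the following hold.
\begin{enumerate}[(i).]
\item The constituents of $\pi|_{\SL_2(E)}$ are the spaces $\tau_y=\Sch(y\Delta)$ for $y\in E^\times/\Delta$, and $\pi(g)\tau_y=\tau_{y\det g}$.
\item If $\ell\in\Hom_{\GL_2(F)}(\pi,\chi)$ and $\varphi\in\Sch(E^\times)$ vanishes on $F^\times$, then $\ell(\varphi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\mu\in Z$, let $A_\mu$ be multiplication by $\mu$. The representation $g\mapsto\mu(\det g)A_\mu\pi(g)A_\mu^{-1}$ is isomorphic to $\pi$ and satisfies \eqref{kirillov}, so it equals $\pi$. The $\tau_y$ are the joint eigenspaces of the $A_\mu$, and hence $\pi(g)\tau_y=\tau_{y\det g}$. They form a decomposition of $\pi$ into $|Z|$ nonzero $\SL_2(E)$-stable subspaces, so they are the constituents.

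(ii) The support of $\varphi$ is compact and disjoint from $F$. For $y\notin F$, the character $b\mapsto\psi(by)$ of $F$ is nontrivial. So the average of $\pi\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\varphi$ over $b$ in a large compact open subgroup of $F$ is zero. This averaging does not change the value of $\ell$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the computation on which the proof rests. Put $c=-d\epsilon$. Since $-d=N(\sqrt d)$, we have
\begin{equation}\label{nonnorm}
\omega(cN(y))=-1\quad\text{for all }y\in E^\times.
\end{equation}

\begin{lem}\label{key}
Let $\pi$ be a smooth representation of $\GL_2(E)$ with a central character, and let $\chi\neq\chi'$ be characters of $F^\times$. Let $v\in\pi^\chi$, $\ell\in\Hom_{\GL_2(F)}(\pi,\chi')$ and $g\in\GL_2(E)$. If $\ell(\pi(g)v)\neq0$, then
\[\chi'(z)=-\chi(z),\qquad\text{where }z=cN(\det g).\]
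\end{lem}

\begin{proof}
We first find a quadratic field inside $M_2(F)\cap gDg^{-1}$. Put $u=\det(\bar g)\,gJ\bar g^{-1}$ and $n=\epsilon N(\det g)$. From \eqref{embedding} and $J^2=\epsilon$ we get
\[gDg^{-1}=\{h\in M_2(E):hu=u\bar h\},\qquad u\bar u=n,\qquad\det u=-n.\]
By Cayley--Hamilton, $\bar u=nu^{-1}=u-\tr(u)$. Thus $u-\bar u$ is scalar, and $u=w+b\sqrt d$ with $w\in M_2(F)$ and $b\in F$. The equation $u\bar u=n$ now says that $w^2$ is the scalar
\[a=n+db^2.\]
Since $n$ is not a norm from $E$, the element $a$ is neither zero nor a square in $F$. So $L=F[w]\cong F(\sqrt a)$ is a quadratic field, and the determinant on $L$ is $N_{L/F}$. The elements of $L$ have entries in $F$ and commute with $u$, so $L\subset M_2(F)\cap gDg^{-1}$.

For $h\in L^\times$ it follows that
\[\chi'(\det h)\,\ell(\pi(g)v)=\ell\big(\pi(g)\pi(g^{-1}hg)v\big)=\chi(\det h)\,\ell(\pi(g)v).\]
Hence the nontrivial character $\chi'/\chi$ kills the index two subgroup $N_{L/F}L^\times$, and so $\chi'/\chi=(a,\cdot)$. Finally $z=-dn=(db)^2-ad$, which gives $(ad,z)=1$. Therefore $(a,z)=(d,z)=-1$ by \eqref{nonnorm}.
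\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By \S\ref{packets}, we have to consider supercuspidal representations (A), irreducible principal series (B), the Steinberg representation (C), and the summands of $I(\omega_{K/E})$ (D).

\begin{enumerate}[(A).]
\item Let $\tau$ be supercuspidal. Choose $\pi\supset\tau$ as in \S\ref{packets}, in its Kirillov model. The set $X=X(\pi)$ is nonempty by \eqref{eigen}. By Lemma \ref{count}, $|X|=[E^\times:\Gamma]$, so
\[r:=[\Gamma:\Delta]=|\Pi_{\phi_\tau}|/|X|.\]
Since $\det D^\times=F^\times$, Lemma \ref{support}(i) shows that the decomposition $\pi=\bigoplus_{y\in E^\times/\Gamma}\Sch(y\Gamma)$ is $D^\times$-stable. Each $\pi^\chi$ with $\chi\in X$ is a line by Theorem \ref{GL2}(i), so it lies in a single summand. We claim that $\pi^\chi\subset\Sch(y\Gamma)$ if and only if
\begin{equation}\label{sign}
\chi'(cN(y))=-\chi(cN(y))\quad\text{for all }\chi'\in X\setminus\{\chi\}.
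\end{equation}

Suppose that $\pi^\chi=\mathbb{C}v\subset\Sch(y\Gamma)$, and let $\chi'\in X\setminus\{\chi\}$. Theorem \ref{GL2}(ii) provides a nonzero $\ell\in\Hom_{\GL_2(F)}(\pi,\chi')$. As $\pi$ is irreducible, $\ell(\pi(g)v)\neq0$ for some $g$. By Lemma \ref{support}, the support of $\pi(g)v$ lies in $y\det(g)\Gamma$ and meets $F^\times$. Since $\Gamma$ contains the squares, $\det g\in y\Gamma$. The character $(\chi'/\chi)\circ N$ is trivial on $\Gamma$, so Lemma \ref{key} gives \eqref{sign}. Conversely, by Lemma \ref{count}, condition \eqref{sign} prescribes the value at $y$ of every nontrivial character of $E^\times/\Gamma$. It therefore holds on no other coset, and the claim follows.

The space $\Sch(y\Gamma)$ is the sum of $r$ members of the packet. They are permuted transitively by $D^\times$, which normalizes $\SL_1(D)$, so they have the same multiplicity. With \eqref{eigen} we obtain
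\begin{equation}\label{formula}
m(\tau_y)=\frac{k(y)}{r},\qquad k(y)=\#\{\chi\in X:\chi\text{ satisfies \eqref{sign}}\}.
\end{equation}
Now take $y$ with $\tau=\tau_y$. Then $k(y)$ is a positive multiple of $r$.
\begin{itemize}
\item If $|X|=1$, then $k(y)=r=1$. So $|\Pi_{\phi_\tau}|=1$ and $m(\tau)=1$.
\item If $|X|=2$, then \eqref{sign} is the same condition for both elements of $X$, so $k(y)=2$. Either $r=1$, $|\Pi_{\phi_\tau}|=2$ and $m(\tau)=2$, or $r=2$, $|\Pi_{\phi_\tau}|=4$ and $m(\tau)=1$.
\item If $|X|=4$, then $|\Pi_{\phi_\tau}|=4$ and $r=1$. If two elements of $X$ satisfied \eqref{sign}, they and any third element would take pairwise opposite nonzero values at $cN(y)$, which is impossible. So $m(\tau)=k(y)=1$.
\end{itemize}

\item Let $\xi$ be any character of $E^\times$. Every nonzero row vector is the bottom row of an element of $D^\times$, so $\GL_2(E)=BD^\times$. Moreover $B\cap D^\times=\{\mathrm{diag}(\bar x,x):x\in E^\times\}$, and the modulus character of $B$ is trivial on this group. Thus $\pi(\xi)|_{D^\times}$ is induced from the character $\mathrm{diag}(\bar x,x)\mapsto\xi(\bar x)$. By Frobenius reciprocity,
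\begin{equation}\label{ps}
\dim\pi(\xi)^\chi=\begin{cases}1&\text{if }\xi=\chi\circ N,\\0&\text{otherwise.}\end{cases}
\end{equation}
The equation $\xi=\chi\circ N$ has either no solution or exactly two, $\chi$ and $\chi\omega$. By \eqref{eigen}, $m(I(\xi))=2$ if $\xi$ factors through $N$, and $m(I(\xi))=0$ otherwise. This holds whether or not $I(\xi)$ is irreducible.

\item Since $|\cdot|_E=|\cdot|_F\circ N$, case (B) gives $m(St_E)=m(I(|\cdot|_E))-m(\mathbf{1})=1$.

\item Let $\tau\subset I(\mu)$ with $\mu=\omega_{K/E}$, and put $\pi=\pi(\mu)$. By (B), $\mu=\chi\circ N$ for some $\chi$, and $\pi^{\SL_1(D)}$ has a basis $v_1\in\pi^\chi$, $v_2\in\pi^{\chi\omega}$. Suppose that $m(\tau)\neq1$. Then both vectors lie in $\tau$. Since $D^\times$ preserves the line $\mathbb{C}v_1$, it stabilizes $\tau$, and so $\mu|_{F^\times}=\mathbf{1}$ by \S\ref{packets}.

Consequently, the restriction of any $f\in\pi$ to $\GL_2(F)$ transforms on the left by the modulus character of $B\cap\GL_2(F)$. Integration over the closed orbit $\mathbb{P}^1(F)\subset\mathbb{P}^1(E)$,
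\[\ell(f)=\int_{\GL_2(\mathcal{O}_F)}f(h)\,dh,\]
therefore defines a nonzero $\ell\in\Hom_{\GL_2(F)}(\pi,\mathbf{1})$. Choose $g_0$ such that $\ell$ is nonzero on $\pi(g_0)\tau$. Each $v_i$ generates $\tau$, so there are $g_1,g_2\in g_0\SL_2(E)$ with $\ell(\pi(g_i)v_i)\neq0$. Both $\chi$ and $\chi\omega$ are nontrivial, because $\mu\neq\mathbf{1}$. Lemma \ref{key}, applied twice with $\chi'=\mathbf{1}$, gives
\[\chi(z)=-1=\chi(z)\omega(z),\qquad z=cN(\det g_0).\]
This contradicts \eqref{nonnorm}. Hence $m(\tau)=1$.
\end{enumerate}
Cases (A) and (C) prove (i), case (B) proves (ii), and case (D) proves (iii).\qed

\medskip
Formula \eqref{formula} also identifies the distinguished members of a supercuspidal packet, for the embedding \eqref{embedding}.

\begin{coro}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_2(E)$. Its constituent $\tau_y$ is $\SL_1(D)$-distinguished if and only if some $\chi\in X(\pi)$ satisfies \eqref{sign}.
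\end{coro}

\subsection*{Proof of Theorem \ref{sum}}
In cases (B) and (D) we have $S(\tau)=2$ by \eqref{ps}, and in case (C) we have $S(\tau)=1$. In case (A), $S(\tau)=|X|$ by \eqref{eigen}, and the list following \eqref{formula} gives everything except the condition on $p$. If $p\neq2$ and $|\Pi_{\phi_\tau}|=4$, then $\Delta=E^{\times2}$, as both groups have index $4$. Now $F^\times\cap E^{\times2}=F^{\times2}\cup dF^{\times2}$ is a proper subgroup of $F^\times$. So $r>1$, and $|X|=2$.\qed

\medskip
The table lists the multiplicities across the packet of a distinguished $\tau$ in each case.

\begin{table}[h]
\centering
\renewcommand*{\arraystretch}{1.3}
\caption{Multiplicities in $\Pi_{\phi_\tau}$}
\begin{tabular}{|l|c|c|c|}
\hline
$\tau$&$|\Pi_{\phi_\tau}|$&$S(\tau)$&multiplicities\\ \hline
supercuspidal or $St_E$&$1$&$1$&$\{1\}$\\ \hline
supercuspidal&$2$&$2$&$\{2,0\}$\\ \hline
supercuspidal, $F^\times\not\subset\Delta$&$4$&$2$&$\{1,1,0,0\}$\\ \hline
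supercuspidal, $F^\times\subset\Delta$ (so $p=2$)&$4$&$4$&$\{1,1,1,1\}$\\ \hline
irreducible $I(\chi\circ N)$&$1$&$2$&$\{2\}$\\ \hline
summand of $I(\omega_{K/E})$, $\omega_{K/E}=\chi\circ N$&$2$&$2$&$\{1,1\}$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
In the fourth row, the multiplicities for $\SL_2(F)$ are $\{4,0,0,0\}$ \cite{AP03}: by Lemma \ref{support}(ii), all four invariant forms live on $\tau_1$. Yet $\GL_2(F)$ and $D^\times$ give the same set of characters $X$. So the count supplied by Theorem \ref{GL2} does not decide how the total is shared within a packet. For $\SL_1(D)$, that information comes from the minus sign in Lemma \ref{key}.
\end{rem}

\end{document}
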